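\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,right=3cm,left=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\crys}{\mathrm{crys}}

\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

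\title[The determinant formula for $\sL$-invariants]{A short proof of the determinant formula for $\sL$-invariants of Artin motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Maksoud expressed the Benois $\sL$-invariant of an Artin motive as a quotient of determinants formed from logarithms and valuations of $p$-units. We prove their formula, in full generality, without computing the Selmer group on which the invariant is defined. The equations of that group yield a factorization of the regulator matrix, from which one reads off the $\sL$-invariant and even the characteristic polynomial of the underlying operator.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an Artin representation $\varrho$ of $\Gal(\overline{\Q}/\Q)$ on a $\Qpb$-vector space $W$, unramified at $p$ and without non-zero invariant vectors, and put $V=W^*(1)$. Each regular submodule $D$ of $D_\crys(V)$ should, according to Perrin-Riou \cite{PR}, give rise to a $p$-adic $L$-function. This function is expected to have $e=\dim D^{\varphi=p^{-1}}$ extra zeros at $s=0$. Extending a construction of Greenberg \cite{greenberg}, Benois \cite{benois11,benois14} defined a scalar $\sL(V,D)$ which should appear in its leading term. It is the determinant of an operator $L_D$ comparing two linear maps on an $e$-dimensional Selmer group $\rH^1(D,V)$.

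The main theorem of Dimitrov and Maksoud \cite[Thm.~2.15]{DM} is the formula
\[
\sL(V,D)=(-1)^e\,\frac{\det\begin{pmatrix}A^+&B^+\\A^-&B^-\end{pmatrix}}{\det A^+\cdot\det O^-},
\]
in which the entries of $A^\pm$, $B^\pm$ and $O^-$ are respectively logarithms of units, logarithms of $p$-units and valuations of $p$-units (see Notation~\ref{nota}). For totally odd $\varrho$ the right-hand side is, up to sign, the regulator of Gross \cite{gross}. For the adjoint of a weight one cuspform, determinants of size two of this kind were found by Rivero and Rotger \cite{RR} for the analytic $\sL$-invariant, and by Roset, Rotger and Vatsal \cite{RRV} for the algebraic one. Maksoud \cite[Lem.~3.8.2]{maksoud} also gives a quotient of determinants for an invariant that makes sense when $\varrho$ ramifies at $p$. We have not seen the proof of that lemma, and the comparison below is with \cite{DM}.

The proof in \cite{DM} computes $\rH^1(D,V)$. It chooses further $p$-units with prescribed valuations, solves a linear system to obtain a basis of $\rH^1(D,V)$, evaluates both of Benois' maps on this basis, and concludes by the Schur complement formula. Our proof (Theorem~\ref{thm:main}) has none of these steps. The group $\rH^1(D,V)$ is the kernel of $\begin{pmatrix}A^+&B^+\end{pmatrix}$, and the definition of $L_D$ says that a certain linear map vanishes on it. That map therefore factors through $\begin{pmatrix}A^+&B^+\end{pmatrix}$, which means that
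\[
\begin{pmatrix}A^+&B^+\\A^-&B^-\end{pmatrix}
=\begin{pmatrix}I&0\\ *&-L_D\end{pmatrix}
\begin{pmatrix}A^+&B^+\\0&O^-\end{pmatrix}.
\]
The formula is the determinant of this identity, and the unspecified block never has to be found. The preparatory results \cite[Lem.~2.11 and 2.13]{DM} are replaced by the divisor sequence for $p$-units (Lemma~\ref{lem:X}), which serves only to show that both sides are defined.

The translation of Benois' definition into units in \S\S\ref{sec:BK}--\ref{sec:L} is standard Kummer theory. There we follow \cite{DM} and keep its notation and signs, but no result of that paper enters the proof. Working with the linear relations satisfied by $p$-units is in the spirit of the class field theory in \cite{RRV} and of the dual $\sL$-invariant of Benois and Horte \cite[\S2.3]{BH}, although we use no duality theorem. In \S\ref{sec:irreg} the same argument shows how $\sL(V,D)$ varies with $D$ when $\varrho$ is trivial at $p$.

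\section{Benois $\sL$-invariants as determinants}

We fix an embedding $\iota_p:\overline{\Q}\hookrightarrow\Qpb$. Let $H$ be the number field cut out by $\varrho$, let $\gp_0$ be its prime singled out by $\iota_p$, and let $E$ be its completion at $\gp_0$. Write $G=\Gal(H/\Q)$ and $G_p=\Gal(E/\Q_p)$, the latter being generated by the arithmetic Frobenius $\Frob_p$. The logarithm and the valuation are normalized by $\log_p(p)=0$ and $\ord_p(p)=1$. They are extended $\Qpb$-linearly, and applied to elements of $H^\times$ through $\iota_p$. A star denotes the $\Qpb$-linear dual, and an empty determinant equals $1$.

\subsection{Selmer groups and units}\label{sec:BK}

We use the following classical facts about $\Q_p(1)$ (see \cite[Ex.~3.9, Ex.~3.10.1 and \S5]{BK}). The Kummer map identifies $\rH^1(E,\Q_p(1))$ with $\widehat{E^\times}\otimes_{\Z_p}\Q_p$, where the hat denotes $p$-adic completion. The Bloch--Kato subspace $\rH^1_f(E,\Q_p(1))$ is the kernel of $\ord_p$, and the Bloch--Kato logarithm on it is the usual logarithm. The Bloch--Kato Selmer group of $\Q_p(1)$ over $H$ is $\cO_H^\times\otimes\Q_p$, and it becomes $\cO_H[\frac1p]^\times\otimes\Q_p$ when the conditions above $p$ are dropped.

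Let $\rH^1_f(V)$ be the Bloch--Kato Selmer group of $V$ over $\Q$, and let $\rH^1_{f,p}(V)$ be the group obtained by dropping the condition at $p$. In characteristic zero, restriction to a finite Galois extension is an isomorphism onto the invariant classes, and a class satisfies the Bloch--Kato condition if and only if its restriction does. With $U_H=\cO_H^\times\otimes\Qpb$ and $U_H^{(p)}=\cO_H[\frac1p]^\times\otimes\Qpb$, we thus have
\[
\rH^1_f(V)=\Hom_G(W,U_H)\ \subset\ \rH^1_{f,p}(V)=\Hom_G(W,U_H^{(p)}).
\]
Likewise $\rH^1(\Q_p,T^*(1))=\Hom_{G_p}(T,\widehat{E^\times}\otimes_{\Z_p}\Qpb)$ for any finite-dimensional $\Qpb[G_p]$-module $T$, and localization at $p$ is composition with $\iota_p$.

Logarithm and valuation give $\widehat{E^\times}\otimes_{\Z_p}\Q_p\simeq E\oplus\Q_p$, and $E\otimes_{\Q_p}\Qpb$ is the regular representation of $G_p$. Frobenius reciprocity therefore provides an isomorphism, functorial in $T$,
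\begin{equation}\label{eq:local}
\rH^1(\Q_p,T^*(1))\xrightarrow{\ \sim\ }T^*\oplus(T^*)^{G_p},
\qquad \kappa\longmapsto(\log_p\kappa,\ \ord_p\kappa),
\end{equation}
where $\log_p\kappa$ and $\ord_p\kappa$ stand for the linear forms $\log_p\circ\,\kappa$ and $\ord_p\circ\,\kappa$. It also identifies $D_\crys(T^*(1))=\Hom_{G_p}(T,E\otimes_{\Q_p}\Qpb)$ with $T^*$. Under this identification the crystalline Frobenius is $\varphi(\ell)=p^{-1}\ell\circ\Frob_p$, and the Bloch--Kato logarithm is $\kappa\mapsto\log_p\kappa$.

\subsection{Regular submodules}\label{sec:reg}

By the formula for $\varphi$, a $\varphi$-stable subspace $D$ of $D_\crys(V)=W^*$ is the annihilator of a $G_p$-stable subspace $W^+$ of $W$. Put $W^-=W/W^+$ and $W_1^-=(W^-)^{G_p}$. Then
\[
D=(W^-)^*,\qquad D_\crys(V)/D=(W^+)^*,\qquad D_1:=D^{\varphi=p^{-1}}=D^{G_p}=(W_1^-)^*,
\]
the last identification being restriction of linear forms. We set $e=\dim D_1$.

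\begin{definition}[Perrin-Riou]\label{def:reg}
One calls $D$, or $W^+$, \emph{regular} when the regulator map
\[
\rH^1_f(V)\longrightarrow(W^+)^*,\qquad\kappa\longmapsto(\log_p\kappa)|_{W^+}
\]
is bijective.
\end{definition}

From now on $D$ is regular, and $d^+$ denotes the common dimension of $W^+$ and $\rH^1_f(V)$. By Dirichlet's Unit Theorem $d^+=\dim\rH^0(\R,W)$, but this value plays no part in the argument.

\subsection{Benois' operator}\label{sec:L}

The modules $D$ and $D_1$ are those of the subrepresentation $V^-=(W^-)^*(1)$ of $V$ at $p$ and of its quotient $V_1^-=(W_1^-)^*(1)$. The construction of \cite[\S\S4.1.3--4.1.4]{benois14} can therefore be phrased in Galois cohomology. The group $\rH^1(D,V)$ consists of the classes in $\rH^1_{f,p}(V)$ whose localization comes from $\rH^1(\Q_p,V^-)$. By \eqref{eq:local}, this says that both $\ord_p\kappa$ and $\log_p\kappa$ vanish on $W^+$. Imposing the two conditions in turn, we write
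\begin{equation}\label{eq:selmer}
\begin{aligned}
X&=\bigl\{\kappa\in\rH^1_{f,p}(V)\ :\ (\ord_p\kappa)|_{W^+}=0\bigr\},\\
\rH^1(D,V)&=\bigl\{\kappa\in X\ :\ (\log_p\kappa)|_{W^+}=0\bigr\}.
\end{aligned}
\end{equation}
The image of $\kappa\in\rH^1(D,V)$ in $\rH^1(\Q_p,V_1^-)\simeq D_1\oplus D_1$ has two coordinates. With the signs of \cite[\S2.3.2]{DM}, they are
\[
j_{D,f}(\kappa)=-(\log_p\kappa)|_{W_1^-},\qquad j_{D,c}(\kappa)=(\ord_p\kappa)|_{W_1^-}.
\]

\begin{lemma}\label{lem:X}
The map $\ord_p$ induces an isomorphism $X/\rH^1_f(V)\xrightarrow{\sim}D_1$, and $j_{D,c}$ is bijective.
\end{lemma}

\begin{proof}
The class group of $H$ is finite, so taking divisors gives an exact sequence
\[
0\longrightarrow U_H\longrightarrow U_H^{(p)}\longrightarrow\bigoplus_{\gp\mid p}\Qpb\cdot\gp\longrightarrow0.
\]
Its last term is induced from the trivial $G_p$-module $\Qpb\cdot\gp_0$. Applying the exact functor $\Hom_G(W,-)$, we find that $\ord_p:\rH^1_{f,p}(V)\to(W^*)^{G_p}$ is onto with kernel $\rH^1_f(V)$. As $X$ is the preimage of $D^{G_p}=D_1$, the first claim follows. Regularity gives $X=\rH^1_f(V)\oplus\rH^1(D,V)$, whence the second.
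\end{proof}

\begin{definition}[Benois]\label{def:L}
Put $L_D=j_{D,f}\circ j_{D,c}^{-1}:D_1\to D_1$ and $\sL(V,D)=\det L_D$.
\end{definition}

\subsection{The determinant formula}\label{sec:main}

\begin{notation}\label{nota}
Let $(w_1^+,\dots,w_{d^+}^+)$ be a basis of $W^+$, and let $w_1^-,\dots,w_e^-\in W$ lift a basis of $W_1^-$. Let $(\kappa_1,\dots,\kappa_{d^+},\kappa'_1,\dots,\kappa'_e)$ be a basis of $X$ whose first $d^+$ members span $\rH^1_f(V)$. With $i$ indexing rows and $j$ columns, set
\[
A^\pm=\bigl[\log_p\kappa_j(w_i^\pm)\bigr],\qquad
B^\pm=\bigl[\log_p\kappa'_j(w_i^\pm)\bigr],\qquad
O^-=\bigl[\ord_p\kappa'_j(w_i^-)\bigr].
\]
\end{notation}

Every choice allowed in \cite[Notation~2.14]{DM} is of this form. Since $A^+$ is the matrix of the regulator map, regularity is exactly the hypothesis $\det A^+\neq0$ made in \cite[Thm.~2.15]{DM}. The matrix $O^-$ represents the isomorphism $X/\rH^1_f(V)\simeq D_1$, so it is invertible too.

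\begin{theorem}[Dimitrov--Maksoud]\label{thm:main}
For every regular submodule $D$ of $D_\crys(V)$,
\[
\sL(V,D)=(-1)^e\,\frac{\det\begin{pmatrix}A^+&B^+\\A^-&B^-\end{pmatrix}}{\det A^+\cdot\det O^-}.
\]
\end{theorem}

\begin{proof}
Identify $D_1$ with $\Qpb^{\,e}$ by evaluating at the $w_i^-$, so that $L_D$ becomes a matrix. The linear maps on $X$ given by
\[
\lambda^\pm(\kappa)=\bigl(\log_p\kappa(w_i^\pm)\bigr)_i
\qquad\text{and}\qquad
o(\kappa)=\bigl(\ord_p\kappa(w_i^-)\bigr)_i
\]
have matrices $\begin{pmatrix}A^\pm&B^\pm\end{pmatrix}$ and $\begin{pmatrix}0&O^-\end{pmatrix}$. On $\rH^1(D,V)=\ker\lambda^+$ we have $j_{D,f}=-\lambda^-$ and $j_{D,c}=o$, so $\lambda^-+L_D\,o$ vanishes on $\ker\lambda^+$ by the definition of $L_D$. Hence $\lambda^-+L_D\,o=S\lambda^+$ for some matrix $S$, that is,
\begin{equation}\label{eq:factor}
\begin{pmatrix}A^+&B^+\\A^-&B^-\end{pmatrix}
=\begin{pmatrix}I&0\\S&-L_D\end{pmatrix}
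\begin{pmatrix}A^+&B^+\\0&O^-\end{pmatrix}.
\end{equation}
The two factors have determinants $(-1)^e\sL(V,D)$ and $\det A^+\cdot\det O^-$.
\end{proof}

\begin{remark}\label{rem}
\begin{enumerate}[(i)]
\item The second factor in \eqref{eq:factor} is invertible, so the matrix on the left has rank $d^++\operatorname{rank}L_D$.
\item Replacing $-L_D$ by $tI-L_D$ in \eqref{eq:factor} changes $B^-$ into $B^-+tO^-$ and leaves the other blocks on the left alone. Thus
\[
\det(tI-L_D)=\frac{\det\begin{pmatrix}A^+&B^+\\A^-&B^-+tO^-\end{pmatrix}}{\det A^+\cdot\det O^-}.
\]
The numerator is that of Theorem~\ref{thm:main}, computed with the branch $\log_p+\,t\cdot\ord_p$ of the logarithm. The eigenvalues of $L_D$ therefore correspond to the branches for which it vanishes.
\end{enumerate}
\end{remark}

\section{Examples}

\subsection{Gross' regulator and weight $1$ cuspforms}

When $d^+=0$ the identity \eqref{eq:factor} reduces to $B^-=-L_DO^-$. The quotient $\det B^-/\det O^-$ is identified with Gross' regulator in \cite[\S3.1]{DM}. The characteristic polynomial of Gross' matrix is studied by Dasgupta and Spiess \cite{DS}.

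When $d^+=e=1$, write $\varepsilon^\pm=\kappa_1(w_1^\pm)$ and $u^\pm=\kappa'_1(w_1^\pm)$. The theorem then reads
\[
\sL(V,D)=\frac{\log_p(\varepsilon^-)\log_p(u^+)-\log_p(\varepsilon^+)\log_p(u^-)}{\log_p(\varepsilon^+)\,\ord_p(u^-)}.
\]
This is the case applied in \cite[\S\S3.2--3.3]{DM} to weight one cuspforms and their adjoints.

\subsection{Representations trivial at $p$}\label{sec:irreg}

Suppose that $G_p=\{1\}$, so that $W^+$ moves in a Grassmannian. Let $W^\circ\subset W$ be the common kernel of the forms $\log_p\kappa$ for $\kappa\in\rH^1_f(V)$. For $w\in W^\circ$, the form $\kappa\mapsto-\log_p\kappa(w)$ vanishes on the kernel of the surjection $\ord_p:\rH^1_{f,p}(V)\to W^*$, hence factors through it. So there is a unique linear map $N:W^\circ\to W$, independent of $D$, such that
\begin{equation}\label{eq:N}
-\log_p\kappa(w)=\ord_p\kappa(Nw)\qquad\text{for all }\kappa\in\rH^1_{f,p}(V)\text{ and }w\in W^\circ.
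\end{equation}

\begin{proposition}\label{prop:N}
Let $W^+$ be regular and let $\pi:W\to W^-$ be the projection. Then the restriction $\pi_\circ$ of $\pi$ to $W^\circ$ is bijective, and $\sL(V,D)=\det(\pi N\pi_\circ^{-1})$.
\end{proposition}

\begin{proof}
The map $W\to\rH^1_f(V)^*$ defined by $\log_p$ has kernel $W^\circ$ and, by regularity, is bijective on $W^+$. Thus $W=W^+\oplus W^\circ$. For $\kappa\in\rH^1(D,V)$, equation \eqref{eq:N} says that $j_{D,f}(\kappa)\circ\pi_\circ=j_{D,c}(\kappa)\circ\pi N$. Hence $L_D$ is the transpose of $\pi N\pi_\circ^{-1}$.
\end{proof}

For instance, let $\varrho$ come from a weight one cuspform, and let $(e_1,e_2)$ be a basis of $W$ in which each vector spans a regular line. Then $W^\circ$ is spanned by $e_1+\sS e_2$ for some $\sS\neq0$. Let $D_s$ be the annihilator of $e_1+se_2$, and $D_\infty$ that of $e_2$. If $N(e_1+\sS e_2)=ae_1+be_2$, then Proposition~\ref{prop:N} gives $\sL(V,D_\infty)=a$ and, for $s\neq\sS$,
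\[
\sL(V,D_s)=\frac{sa-b}{s-\sS}=\frac{s\cdot\sL(V,D_\infty)-\sS\cdot\sL(V,D_0)}{s-\sS}.
\]
This dependence on $s$ was found in \cite[Prop.~3.2(i)]{DM} for forms with complex multiplication.

\begin{thebibliography}{99}

\bibitem{benois11}
{\sc D.~Benois}, {\em A generalization of Greenberg's $\mathcal{L}$-invariant}, Amer. J. Math., 133 (2011), pp.~1573--1632.

\bibitem{benois14}
{\sc D.~Benois}, {\em On extra zeros of $p$-adic $L$-functions: the crystalline case}, in Iwasawa Theory 2012, Springer, 2014, pp.~65--133. (In arXiv:1305.0431 the definition is in \S3.1.)

\bibitem{BH}
{\sc D.~Benois and S.~Horte}, {\em On extra zeros of $p$-adic Rankin--Selberg $L$-functions}, arXiv:2009.01096.

\bibitem{BK}
{\sc S.~Bloch and K.~Kato}, {\em $L$-functions and Tamagawa numbers of motives}, in The Grothendieck Festschrift, Vol.~I, Progr. Math. 86, Birkh\"auser, 1990, pp.~333--400.

\bibitem{DS}
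{\sc S.~Dasgupta and M.~Spiess}, {\em On the characteristic polynomial of the Gross regulator matrix}, arXiv:1705.09432.

\bibitem{DM}
{\sc M.~Dimitrov and A.~Maksoud}, {\em $\sL$-invariants of Artin motives}, Ann. Math. Qu\'ebec (online 2022). Numbering as in arXiv:2205.09719.

\bibitem{greenberg}
{\sc R.~Greenberg}, {\em Trivial zeros of $p$-adic $L$-functions}, Contemp. Math., 165 (1994), pp.~149--174.

\bibitem{gross}
{\sc B.~H. Gross}, {\em $p$-adic $L$-series at $s=0$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 28 (1981), pp.~979--994.

\bibitem{maksoud}
{\sc A.~Maksoud}, {\em On generalized main conjectures and $p$-adic Stark conjectures for Artin motives}, arXiv:2103.06864.

\bibitem{PR}
{\sc B.~Perrin-Riou}, {\em Fonctions $L$ $p$-adiques des repr\'esentations $p$-adiques}, Ast\'erisque, 229 (1995).

\bibitem{RR}
{\sc \'O.~Rivero and V.~Rotger}, {\em Derived Beilinson--Flach elements and the arithmetic of the adjoint of a modular form}, arXiv:1806.10022.

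\bibitem{RRV}
{\sc M.~Roset, V.~Rotger and V.~Vatsal}, {\em On the $\mathcal{L}$-invariant of the adjoint of a weight one modular form}, arXiv:1912.05518.

\end{thebibliography}

\end{document}
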